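\documentclass[envcountsect,envcountsame,runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\qed\par\medskip}
\def\Z{\mathbb{Z}}
\def\Oh{\mathcal{O}}
\def\vc#1{\mathbf{#1}}
\def\xx{{\overline{\vc x}}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\Wone}{\textsf{W}[1]}
\newcommand{\edge}{\mathrm{edge}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\hub}{\mathrm{hub}}
\newcommand{\sel}{\mathrm{sel}}

\begin{document}

\title{Shifted Combinatorial Optimization over MSO-definable Sets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Shifted Optimization over MSO-definable Sets}
\institute{}
\maketitle

\begin{abstract}
In \emph{shifted combinatorial optimization} one selects $r$ members of a set family, and each ground element contributes an amount depending on how many of the selected sets contain it. Gajarsk\'y, Hlin\v en\'y, Kouteck\'y and Onn proved that, for families definable in MSO logic, this problem is in \XP{} parameterized by the formula and the treewidth or clique-width. They also proved that it is \Wone-hard parameterized by treedepth, for one fixed first-order formula. We give short elementary proofs of these results at full strength. The algorithm is a single recurrence: run $r$ copies of a tree automaton and remember only how many copies are in each state. It uses no polyhedra, constraint satisfaction or logical interpretations. The hardness proof is a direct reduction from \textsc{Clique}.
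\end{abstract}

\section{Introduction}

This article concerns the following problem. For $S\subseteq\{0,1\}^n$ and $r\geq1$, write $S^r$ for the set of $n\times r$ matrices all of whose columns lie in $S$. The \emph{shift} $\xx$ of a matrix $\vc x$ is obtained by sorting each row into nonincreasing order.

\vskip.2cm\noindent{\bf Shifted Combinatorial Optimization (SCO).}
For $S\subseteq\{0,1\}^n$ and $\vc c\in\Z^{n\times r}$, find a matrix attaining
\begin{equation}\label{shift}
\max\{\vc c\xx\mid \vc x\in S^r\},
\end{equation}
where $\vc c\xx$ is the entrywise scalar product, or report that $S$ is empty.

\smallskip
If row $i$ of $\vc x$ has $|\vc x_i|$ ones, then the shift moves them to the first $|\vc x_i|$ positions. Hence
\begin{equation}\label{rows}
\vc c\xx=\sum_{i} w_i(|\vc x_i|),\qquad\text{where } w_i(b):=c_i^1+\dots+c_i^b .
\end{equation}
For example, let every row of $\vc c$ be $(1,-1,\dots,-1)$. Then $w_i(b)\leq1$, with equality only for $b=1$. So the optimum is $n$ exactly when the ground set can be partitioned into $r$ members of $S$. If $S$ consists of the vertex sets of a graph that satisfy a formula $\varphi$ of monadic second-order (MSO) logic, this is the \textsc{MSO-partitioning} problem. It includes graph coloring, and Rao~\cite{Rao} solved it in polynomial time on graphs of bounded treewidth or clique-width.

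SCO was first studied for totally unimodular systems~\cite{KOS} and matroids~\cite{LO}. The main results of Gajarsk\'y, Hlin\v en\'y, Kouteck\'y and Onn~\cite{GHKO} are an extension of Rao's theorem to arbitrary $\vc c$ and a complementary hardness theorem.

Their algorithm, the only one for general $\vc c$ that we know to be polynomial in $r$, has several layers. It starts from an extended formulation of the convex hull of $S$ due to Kolman, Kouteck\'y and Tiwary~\cite{KKT}. This formulation is built from MSO types, and one has to prove that it has both the integer decomposition property and a constraint matrix of bounded treewidth. SCO is then reduced to separable integer optimization over a dilate of this polytope, which is in turn reduced to constraint satisfaction~\cite{Freuder}. Clique-width requires an MSO interpretation in addition. Their hardness proof starts from the reduction of Fomin et al.~\cite{FGLS} for \textsc{Chromatic number}, uses a structural analysis of the graphs it produces~\cite{GLO}, and then encodes these graphs in graphs of small treedepth.

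\vskip.2cm\noindent{\bf Main results and paper organization.}
We reprove these theorems without any of the tools just listed. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:xp} we prove the positive result.
\begin{itemize}
\item{\bf(Theorems~\ref{thm:tw} and~\ref{thm:cw}) } SCO over an MSO-definable set of an $n$-vertex graph is solvable in time $(r+1)^f\cdot n$. Here $f$ depends only on the formula and on the treewidth (for MSO$_2$) or the clique-width (for MSO$_1$).
\end{itemize}
Everything that concerns $r$ and $\vc c$ is in one recurrence, equation~\eqref{rec}. The rest is the textbook translation of formulas into automata, which we prove in full so that no metatheorem is used as a black box. In Section~\ref{sec:hard} we prove the negative result.
\begin{itemize}
\item{\bf(Theorem~\ref{thm:hard}) } For a fixed first-order formula, \textsc{MSO-partitioning} and SCO are \Wone-hard parameterized by treedepth.
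\end{itemize}
The proofs import only Bodlaender's algorithm for tree-decompositions and the \Wone-hardness of \textsc{Clique}. Section~\ref{sec:concl} has closing remarks. The separate results of~\cite{GHKO} on sets given by a list or an oracle are not treated here.

The ingredients are classical, and our contribution is to show that they suffice. The closest earlier argument is Rao's~\cite{Rao}, which records how many parts of a partition have each MSO type. We apply this counting idea to overlapping sets with the objective~\eqref{rows}. Running $r$ dynamic programs side by side is also the method of Baste et al.~\cite{Baste} and of Drabik and Masa\v r\'{\i}k~\cite{DM} for finding diverse solutions. They keep ordered tuples of states, at a cost exponential in $r$. The translation into automata is due to Thatcher and Wright~\cite{TW} and Doner~\cite{Doner}. For graphs see~\cite{Courcelle,ALS}, and see~\cite{CD} for automata running directly on clique-width expressions. The sources of the devices in our reduction are given in Section~\ref{sec:hard}.

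\section{Preliminaries}\label{sec:prelim}

Graphs $G=(V,E)$ are simple and nonempty, and $[m]=\{1,\dots,m\}$. We identify sets with their characteristic vectors. For parameterized complexity we refer to~\cite{Cygan}. Running times count arithmetic operations. The values that we compute are sums of entries of $\vc c$, so they have polynomial length.

\smallskip
Formulas of MSO$_1$ quantify over elements and subsets of the \emph{universe} $U=V$ and use the adjacency relation $\edge(x,y)$. In MSO$_2$ the universe is $U=V\cup E$, and the relation $\inc(x,y)$ says that the vertex $x$ is an end of the edge $y$. Adjacency is definable from it. A formula is \emph{first-order} (FO) if it has no set quantifiers. For a formula $\varphi$ with one free vertex-set variable, put
$$S_\varphi(G):=\{X\subseteq V\mid G\models\varphi(X)\}.$$

It is convenient to replace each element variable by a set variable constrained to be a singleton. All variables then range over subsets of $U$, and every formula is built by $\neg$, $\wedge$ and $\exists X$ from the atoms
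\begin{equation}\label{atoms}
X\subseteq Y,\qquad X\subseteq V,\qquad X\subseteq E,\qquad |X|=1,\qquad \link(X,Y).
\end{equation}
Here $\link(X,Y)$ says that some $x\in X$ and $y\in Y$ satisfy $\edge(x,y)$, in the case of MSO$_1$, or $\inc(x,y)$, in the case of MSO$_2$.

\section{MSO-definable Sets: XP by Counting States}\label{sec:xp}

We first solve SCO for any set accepted by a tree automaton, and then check that MSO-definable sets are of this kind.

\subsection{Relating SCO to tree automata}

Our automata are built for one fixed tree, and each node has its own transition table. This spares us from encoding graphs as labeled trees.

\begin{definition}[Automaton]
Let $U$ and $\Sigma$ be finite nonempty sets. An \emph{automaton} with inputs in $\Sigma^U$ consists of
\begin{itemize}
\item a rooted tree $T$ whose leaves are the elements of $U$ and whose inner nodes have one or two children;
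\item a finite set $Q$ of \emph{states}, some of which are \emph{accepting};
\item a map $\delta_i\colon\Sigma\to Q$ for each leaf $i$, and a map $\delta_t\colon Q^d\to Q$ for each inner node $t$ with $d$ children.
\end{itemize}
An input $\vc s\in\Sigma^U$ puts each leaf $i$ into the state $\delta_i(s_i)$. The state of an inner node $t$ is obtained by applying $\delta_t$ to the states of its children. The input is \emph{accepted} if the state of the root is accepting.
\end{definition}

\begin{lemma}\label{lem:count}
Let $S\subseteq\{0,1\}^U$ be the set accepted by a given automaton with tree $T$ and $k$ states. Then SCO over $S$ can be solved, for any $r$ and $\vc c$, in time $\Oh\big(k^2|T|+k^2(r+1)^{k^2}|U|\big)$.
\end{lemma}

\begin{proof}
A node $t$ with a single child $u$ can be suppressed after replacing $\delta_u$ by $\delta_t\circ\delta_u$. So, after $\Oh(k^2|T|)$ steps, every inner node has two children and $T$ has $2|U|-1$ nodes.

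Let $U_t$ be the set of leaves in the subtree of a node $t$, and consider a matrix $\vc x\in\{0,1\}^{U_t\times r}$. Each column of $\vc x$ puts $t$ into some state. Call the multiset of these $r$ states the \emph{profile} of $\vc x$, and call $\sum_{i\in U_t}w_i(|\vc x_i|)$ its \emph{value}. \emph{Permuting the columns changes neither the profile nor the value.}

Let $F_t(M)$ be the largest value of such a matrix with profile $M$, or $-\infty$ if there is none. By~\eqref{rows}, the optimum of SCO is the largest $F_{\mathrm{root}}(M)$ over the multisets $M$ of $r$ accepting states. It is $-\infty$ exactly when $S$ is empty.

At a leaf $i$ we compute $F_i$ by trying each number $b=0,\dots,r$ of ones. Now let $t$ have children $u$ and $v$. For a multiset $N=\langle(p_1,q_1),\dots,(p_r,q_r)\rangle$ of pairs of states, define the multisets
$$N_1=\langle p_j\rangle_{j\in[r]},\qquad N_2=\langle q_j\rangle_{j\in[r]},\qquad \delta_t(N)=\langle\delta_t(p_j,q_j)\rangle_{j\in[r]}.$$
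We claim that
\begin{equation}\label{rec}
F_t(M)=\max\{F_u(N_1)+F_v(N_2)\mid \delta_t(N)=M\}.
\end{equation}
For ``$\leq$'', split a matrix with profile $M$ into its rows in $U_u$ and its rows in $U_v$. Let $(p_j,q_j)$ be the states into which its $j$-th column puts $u$ and $v$. Then $\delta_t(N)=M$, and the two parts have values at most $F_u(N_1)$ and $F_v(N_2)$.

For ``$\geq$'', let $\delta_t(N)=M$ and take matrices attaining $F_u(N_1)$ and $F_v(N_2)$; if one of them does not exist, there is nothing to prove. Permute the columns of each so that their $j$-th columns yield $p_j$ and $q_j$ for every $j$. Stacking the two matrices gives one with profile $M$ and value $F_u(N_1)+F_v(N_2)$.

A multiset $N$ is specified by $k^2$ multiplicities between $0$ and $r$. Hence one pass through at most $(r+1)^{k^2}$ multisets, with $\Oh(k^2)$ steps for each, fills the table $F_t$.

To recover an optimal matrix, store a maximizing $N$ or $b$ with every table entry. List an optimal profile of the root in any order, and descend. A node $t$ that receives the list $(s_1,\dots,s_r)$ orders the corresponding stored $N$ so that $\delta_t(p_j,q_j)=s_j$, and passes $(p_1,\dots,p_r)$ and $(q_1,\dots,q_r)$ to its children. A leaf orders its $b$ ones and $r-b$ zeros in the same way, which gives its row. This takes $\Oh(r+k^2)$ steps per node.
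\qed\end{proof}

\subsection{XP algorithm for treewidth and clique-width}

\begin{definition}[Treewidth]
A \emph{tree-decomposition} of $G$ is a tree with a \emph{bag} $W_t\subseteq V$ at each node $t$, subject to two conditions. Every vertex, and the pair of ends of every edge, is contained in some bag. A vertex lying in two bags lies in all bags on the path between them. The \emph{width} is $\max_t|W_t|-1$, and $tw(G)$ is the least possible width.
\end{definition}

By Bodlaender's theorem~\cite{Bodlaender}, a tree-decomposition of width $\tau=tw(G)$ can be found in time $g(\tau)\cdot|V|$ for a computable $g$. Recall also that $|E|\leq\tau|V|$.

\begin{theorem}\label{thm:tw}
There are a computable function $f$ and an algorithm that, given a graph $G$ of treewidth $\tau$, an MSO$_2$ formula $\varphi$, and any $r$ and $\vc c$, solves SCO over $S_\varphi(G)$ in time $(r+1)^{f(\varphi,\tau)}\cdot|V(G)|$.
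\end{theorem}

Since $r+1\leq r^2$ for $r\geq2$, this is the bound $r^{f(\varphi,\tau)}\cdot|V(G)|$ of~\cite{GHKO}. Writing $r+1$ only makes it meaningful for $r=1$ as well.

In view of Lemma~\ref{lem:count}, we need an automaton for $S_\varphi(G)$. An assignment of subsets of $U$ to $\ell$ variables is an input over $\Sigma=\{0,1\}^\ell$, where the letter at $i\in U$ tells which variables contain $i$. An automaton \emph{checks} a formula if it accepts exactly the satisfying assignments. We show that an automaton for the single atom $\link(X,Y)$ is enough, and then construct one.

\begin{lemma}\label{lem:closure}
Suppose we are given a formula $\varphi$ and a $k$-state automaton with tree $T$ that checks $\link(X,Y)$. Then an automaton with the same tree that checks $\varphi$ and has at most $g(\varphi,k)$ states can be constructed in time $g(\varphi,k)\cdot|T|$, where $g$ is computable.
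\end{lemma}

\begin{proof}
We use induction on subformulas, with one input bit for each variable of $\varphi$. For a $\link$ atom, feed the relevant bits to the given automaton. Every other atom in~\eqref{atoms} says that there are no leaves, or exactly one leaf, with a property that can be read off at the leaf itself. It is checked by counting such leaves up to two.

For $\neg\psi$, exchange accepting and non-accepting states. For $\psi\wedge\psi'$, run both automata at once on pairs of states.

For $\exists X\,\psi$, let the new state of a node be the set of all states that the automaton for $\psi$ can reach there as $X$ varies, the other variables being fixed. At a leaf, this set is found by trying both values of the bit of $X$. At an inner node $t$ whose children have new states $P_1,\dots,P_d$, it equals $\delta_t(P_1\times\dots\times P_d)$, because $X$ varies independently in different subtrees. A new state is accepting if it contains an old accepting state.

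At the end, fix the bits of the bound variables to zero. Each step turns $k'$ and $k''$ states into at most $k'k''$ or $2^{k'}$ states, and builds the tables separately at each node. The bounds follow.
\qed\end{proof}

\begin{proofof}{Theorem~\ref{thm:tw}}
Compute a tree-decomposition of width $\tau$ and root it. For each $i\in U=V\cup E$, create a new leaf $i$ whose bag $W_i$ consists of the vertex $i$ or of the two ends of the edge $i$. Attach this leaf to a node whose bag contains $W_i$. (For a vertex, use the highest node containing it. For an edge, use the lower of the two nodes chosen for its ends.) Delete the old nodes that have no new leaf below them, and split each node with more than two children into a binary tree of copies of itself. The result is a tree-decomposition $T$ of width $\tau$ with leaf set $U$.

We check $\link(X,Y)$ on $T$ with states $(A_t,B_t,e_t)$, where
\begin{itemize}
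\item $A_t$ is the set of vertices of $W_t$ that belong to $X\cap U_t$;
\item $B_t$ is the set of vertices of $W_t$ that are ends of edges in $Y\cap U_t$;
\item the bit $e_t$ tells whether $A_s\cap B_s\neq\emptyset$ for some node $s$ in the subtree of $t$.
\end{itemize}
The state of a leaf depends only on its letter. For an inner node $t$, the path condition on bags gives $A_t=W_t\cap\bigcup_uA_u$ and $B_t=W_t\cap\bigcup_uB_u$, where $u$ ranges over the children. So the state of $t$ is a function of the states of its children. Numbering the vertices within each bag, we need $2\cdot4^{\tau+1}$ states.

Accept if $e_{\mathrm{root}}=1$. This clearly implies $\link(X,Y)$. Conversely, if a vertex $x\in X$ is an end of an edge $y\in Y$, then $x\in W_x\cap W_y$. Hence $x\in A_t\cap B_t$ at the lowest common ancestor $t$ of the leaves $x$ and $y$.

Apply Lemma~\ref{lem:closure} to $\varphi(X)\wedge X\subseteq V$, extend $\vc c$ by zero rows indexed by $E$, and apply Lemma~\ref{lem:count}. The number of states is bounded by a computable function of $\varphi$ and $\tau$. Both $|T|$ and the time to build the automaton are at most such a function times $|V|$. Since $r+1\geq2$, these factors can be absorbed into the exponent.
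\end{proofof}

For clique-width, only the automaton for $\link(X,Y)$ changes.

\begin{definition}[Clique-width]
A \emph{$\gamma$-expression} builds a graph with vertex labels from $[\gamma]$ by four operations: creating one labeled vertex, taking a disjoint union, changing all labels $a$ to $b$, and joining all vertices labeled $a$ to all vertices labeled $b\neq a$. The \emph{clique-width} of $G$ is the least $\gamma$ for which some $\gamma$-expression builds $G$.
\end{definition}

\begin{theorem}\label{thm:cw}
There are a computable function $f$ and an algorithm that, given a graph $G$ with a $\gamma$-expression $\Gamma$, an MSO$_1$ formula $\varphi$, and any $r$ and $\vc c$, solves SCO over $S_\varphi(G)$ in time $(r+1)^{f(\varphi,\gamma)}\cdot|V(G)|$, after processing $\Gamma$ in time $f(\varphi,\gamma)\cdot|\Gamma|$.
\end{theorem}

\begin{proof}
Let $T$ be the parse tree of $\Gamma$, whose leaves are the vertices of $G$. The state $(A,B,e)$ of a node describes the labeled graph built there: $A$ and $B$ are the sets of labels occurring on $X$ and on $Y$, and $e$ tells whether an edge joins $X$ to $Y$. The state of a leaf depends only on its letter. A union unites the sets $A$, unites the sets $B$, and takes the disjunction of the bits. A relabeling is applied to $A$ and $B$. Joining $a$ to $b$ sets $e$ to $1$ if $(a,b)$ or $(b,a)$ lies in $A\times B$, and otherwise changes nothing.\footnote{If joins with $a=b$ are permitted, let them also create loops, and replace $\edge(x,y)$ in $\varphi$ by $x\neq y\wedge\edge(x,y)$.} Accepting when $e=1$, we check $\link(X,Y)$ with $2\cdot4^\gamma$ states. Now apply Lemmas~\ref{lem:closure} and~\ref{lem:count}.
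\qed\end{proof}

The expression is part of the input, as it is in~\cite{GHKO}. If none is given, one with a number of labels bounded in terms of the clique-width can be computed in \textsf{FPT} time~\cite{OS}, so the problem remains in \XP.

\section{MSO-definable Sets: W[1]-hardness from Clique}\label{sec:hard}

We now show that the exponent in Theorem~\ref{thm:tw} must grow with the width unless $\textsf{FPT}=\Wone$, even for a much more restrictive width measure.

\begin{definition}[Treedepth]
The \emph{treedepth} of $G$ is the least number of levels of a rooted forest on $V(G)$ such that every edge of $G$ joins a vertex to one of its ancestors.
\end{definition}

\begin{theorem}\label{thm:hard}
There is an FO formula $\varphi(X)$ for which the following problem is \Wone-hard parameterized by the treedepth of $G$: given a simple graph $G$ and an integer $r$, decide whether $V(G)$ can be partitioned into $r$ sets satisfying $\varphi$. Hence SCO over $S_\varphi(G)$ is \Wone-hard for the same parameter, even if every row of $\vc c$ is $(1,-1,\dots,-1)$.
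\end{theorem}

In the reduction, one part of the partition makes all the choices, and the other parts serve as a unary counter. We borrow two standard devices. One is the encoding of a clique by a grid of pairs subject to inequalities (see~\cite{MS} and~\cite[Chapter~14]{Cygan}). The other represents a number $a$ by bundles of $a$ and $m-a$ short paths (compare~\cite{DLSV}).

\begin{proofof}{Theorem~\ref{thm:hard}}
It is \Wone-hard, with parameter $k\geq2$, to decide whether a graph $H$ on the vertex set $[m]$ has a clique of size $k$~\cite{DF}. Indices $i,j$ will run over $[k]$ cyclically. Put $P_{ii}=\{(a,a)\mid a\in[m]\}$, and $P_{ij}=\{(a,b)\mid ab\in E(H)\}$ for $i\neq j$. Then $H$ has a $k$-clique if and only if one can choose pairs $(a_{ij},b_{ij})\in P_{ij}$ with
\begin{equation}\label{grid}
a_{ij}\leq a_{i,j+1}\quad\text{and}\quad b_{ij}\leq b_{i+1,j}\qquad\text{for all }i,j.
\end{equation}
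Indeed, a clique $v_1,\dots,v_k$ gives the pairs $(v_i,v_j)$. Conversely, the cyclic inequalities must all be equalities, so $(a_{ij},b_{ij})=(a_{ii},a_{jj})$, and $a_{11},\dots,a_{kk}$ form a clique.

\smallskip\noindent\emph{The graph.}
Start with a clique on $2k^2$ \emph{hubs} $g_{ij},h_{ij}$. For each $i,j$ add a \emph{selector} $s_{ij}$, and for each $(a,b)\in P_{ij}$ add an \emph{option} adjacent to $s_{ij}$. Join this option to the hubs
$$g_{ij},\ \ g_{i,j-1},\ \ h_{ij},\ \ h_{i-1,j}\qquad\text{by}\qquad a,\ \ m-a,\ \ b,\ \ m-b$$
paths of length two, respectively. The middle vertices of these paths are new, and we call them the \emph{tokens} of the option. The resulting graph $G$ is constructed in polynomial time. Deleting the hubs leaves a forest with three levels, so $G$ has treedepth at most $2k^2+3$.

Suppose one option $(a_{ij},b_{ij})$ is chosen at each selector. Call the number of tokens of chosen options adjacent to a hub its \emph{load}. The loads of $g_{ij}$ and $h_{ij}$ are $a_{ij}+m-a_{i,j+1}$ and $b_{ij}+m-b_{i+1,j}$. Thus~\eqref{grid} says precisely that all loads are at most $m$.

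\smallskip\noindent\emph{The formula.}
The hubs are exactly the vertices lying in a triangle. The selectors are exactly the vertices with no walk of length two to a hub, because every option has $a\geq1$ tokens adjacent to $g_{ij}$. So both kinds are defined by fixed FO formulas $\hub(x)$ and $\sel(x)$. Let $\varphi=\alpha\vee\beta$, where
\begin{align*}
\alpha(X)\equiv{}&\forall x\,\big(\hub(x)\to x\in X\big)\ \wedge\\
&\forall x\,\Big(\sel(x)\to\exists y\,\big[\edge(x,y)\wedge\forall z\in X\,(\edge(y,z)\to z=x)\big]\Big),\\
\beta(X)\equiv{}&\forall x\,\Big(\hub(x)\to\big[x\notin X\wedge\forall y,z\in X\,(\edge(x,y)\wedge\edge(x,z)\to y=z)\big]\Big).
\end{align*}
In words, $\alpha$ says that $X$ contains all hubs and that every selector has an option with no token in $X$. The formula $\beta$ says that $X$ contains no hub and at most one neighbor of each hub. Set $r=m+1$.

\smallskip\noindent\emph{Correctness.}
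If $v_1,\dots,v_k$ is a clique of $H$, choose the options $(v_i,v_j)$. Every load is then exactly $m$. At each hub, distribute the $m$ tokens of chosen options among $X_1,\dots,X_m$, one to each set. Put all remaining vertices into $X_0$. Then $X_0$ satisfies $\alpha$ and the other parts satisfy $\beta$. All parts are nonempty.

Conversely, take a partition into $m+1$ possibly empty sets satisfying $\varphi$. A part $X_0$ containing a hub violates $\beta$, so it satisfies $\alpha$ and contains all hubs. The other $m$ parts then violate $\alpha$, so they satisfy $\beta$. Hence each hub has at most $m$ neighbors outside $X_0$. By $\alpha$, we can choose at each selector an option whose tokens all lie outside $X_0$. All loads are then at most $m$, so $H$ has a $k$-clique.

The statement about SCO follows from the example after~\eqref{rows}.
\end{proofof}

\section{Conclusions and open problems}\label{sec:concl}

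We end with two remarks on Lemma~\ref{lem:count}.

\smallskip
\textbf{Larger alphabets. } The proof uses only that the contribution of a row depends on the multiset of its entries. It therefore applies to any $S\subseteq D^U$, with $D\subseteq\Z$ finite, that is accepted by an automaton over the alphabet $D$. A leaf then tries at most $(r+1)^{|D|}$ multisets of letters, and~\eqref{rec} is unchanged. This gives one class of tractable instances for the question in~\cite{GHKO} about implicitly given sets that are not $0/1$.

\smallskip
\textbf{The exponent. } Each table has at most $(r+1)^k$ entries, but evaluating~\eqref{rec} runs through up to $(r+1)^{k^2}$ multisets. Can the exponent in Lemma~\ref{lem:count} be lowered to $\Oh(k)$?

\end{document}
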